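\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Resonant two-magnon Raman scattering to all orders in the fermion-magnon coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The triple-resonance theory of two-magnon Raman scattering treats the fermion-magnon coupling $t$ to lowest order, although $t$ exceeds the exchange $J$. We remove this approximation in the limit of large coordination number. For the N\'eel-ordered Hubbard model we obtain the exact $B_{1g}$ vertex at finite $U$. The triple-resonance diagram is one term of its Hartree-Fock approximation. At strong coupling we sum both the $B_{1g}$ and the $A_{1g}$ vertex to all orders in $t/J$. The $B_{1g}$ vertex then has no outgoing resonance, and its gap-edge resonance vanishes at one value of $J/t$. For $U\to\infty$ both excitation profiles are found in closed form. The $B_{1g}$ intensity peaks at $\omega_i=U$, where the $A_{1g}$ intensity is $(17/36)^2$ of it.
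\end{abstract}
\maketitle

The parent compounds of the cuprate superconductors are Mott antiferromagnets, and their most conspicuous Raman feature is the two-magnon line. For photons well below the charge gap this line is described by the Loudon-Fleury theory~\cite{LF}, in which light modulates the nearest-neighbor exchange. In the Hubbard model that coupling is the first term of an expansion in $t/(U-\omega_i)$, where $\omega_i$ is the incident frequency~\cite{SS}.

Most experiments use photons above the gap, where this expansion fails. The standard theory of this regime is due to Chubukov and Frenkel~\cite{CF}. In the spin density wave (SDW) state they singled out the diagram in which the electron and the hole emit one magnon each. Its three denominators can vanish together, and this triple resonance gives an intensity that grows as $|\omega_i-\omega_{res}|^{-1}$ near the top of the SDW band. The final-state interaction was added in Refs.~\cite{SKM,MC}.

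These works keep the lowest order in the fermion-magnon vertex. That vertex is of order $t$, while the denominators are of order $J=4t^2/U$ or of the damping $\Gamma$, so the omitted terms are not small. Indeed, in any dimension the amplitude to create a pair on one given bond and destroy it on another is a matrix element of a resolvent, and is at most $4t^2/\Gamma$. For $J\ll\Gamma\ll t$ the lowest-order term is of order $t^4/\Gamma^3$ and violates this bound.

Much less is known beyond lowest order. Small clusters have been diagonalized~\cite{Tohyama}. The light-induced exchange has been computed in the retraceable path approximation~\cite{BR,HLB}, and numerically in dynamical mean-field theory~\cite{Mentink}. In infinite dimensions~\cite{DMFT} there are solutions for one hole in a N\'eel state~\cite{SV}, for the optical conductivity~\cite{Taranto}, and for resonant Raman scattering in the Falicov-Kimball model~\cite{Shvaika}, which has no magnons. To our knowledge the resonant two-magnon vertex has not been summed in any controlled limit with $t\gg J$.

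Three observations~\cite{CF,MC,Blumberg} serve as tests of such a calculation: (a) the $A_{1g}$ signal, forbidden in the Loudon-Fleury theory, is comparable to the $B_{1g}$ signal; (b) the usual pair of incoming and outgoing resonances is not seen; (c) the scattering is weak at the absorption edge and strongest far above it.

Here we solve the problem to leading order in the inverse coordination number. We first derive the $B_{1g}$ vertex of the Hubbard model at finite $U$, Eq.~(\ref{main}), and recover the diagram of Ref.~\cite{CF} from it. We then sum both vertices for arbitrary $t/J$, Eqs.~(\ref{MB}) and (\ref{MA}), and evaluate them for $U\to\infty$, Eqs.~(\ref{closedB}) and (\ref{closedA}).

Consider the half-filled Hubbard model
\begin{equation}
H=-t\sum_{\langle kl\rangle\sigma}(c^\dagger_{k\sigma}c_{l\sigma}+{\rm H.c.})+U\sum_k n_{k\uparrow}n_{k\downarrow}
\end{equation}
in its N\'eel ground state, on a hypercubic lattice with $z=2d$ neighbors and $d$ even. We fix $t_*=t\sqrt z$ and let $z\to\infty$ diagram by diagram, as usual~\cite{DMFT}. ``Exact'' below refers to this limit. Light enters through Peierls phases. The polarizations are ${\bf e}_i=(1,1,\dots)$, with ${\bf e}_f={\bf e}_i$ for $A_{1g}$ and ${\bf e}_f=(1,-1,1,\dots)$ for $B_{1g}$.

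One counting rule is used throughout. No net charge crosses any lattice plane, so a connected diagram that hops along an axis does so at least twice. This costs $t^2\propto1/z$. If the final state does not fix the axis, summing over it returns a factor of order $z$. Hence {\it a leading diagram uses each of its axes exactly twice\/}.

A final state whose flipped spins span $k$ axes thus has amplitude $O(z^{-k})$, and there are $O(z^k)$ such states per site. The intensity is therefore carried by two flipped nearest neighbors. Call them $i$ and $j=i+\hat x$, with $i$ on the spin-up sublattice. Magnon dispersion and the magnon-magnon interaction mix these states. The mixing is unitary within a line of width $O(1/z)$ and drops out of the integrated intensity of the line.

If the two photons act along different axes, one of these is not $x$, and reflection of that axis shows that the amplitude vanishes. Let $M_\parallel$ be the amplitude with both photons along $x$, and $M_\perp=O(z^{-2})$ the amplitude with both along one other axis. The integrated intensity per site is proportional to $d|M_B|^2$ or $d|M_A|^2$, where
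\begin{equation}
M_B=M_\parallel-M_\perp\simeq M_\parallel,\qquad M_A=M_\parallel+(d-1)M_\perp .
\label{geom}
\end{equation}

We begin with $M_B$ at finite $U$. Let $\Sigma_\pm(\nu)$ be the local time-ordered self-energies for majority and minority spin. Put $\zeta_\pm=\nu+U/2-\Sigma_\pm$ and $D=\zeta_+\zeta_--\epsilon^2$. The local Green functions are $G_\pm=\langle\zeta_\mp/D\rangle$, where the brackets denote a Gaussian average over $\epsilon$ with variance $t_*^2$. We assume that the magnon is a discrete level $\Omega$ below the charge continuum, as it is at large $U$. The outgoing frequency is then $\omega_f=\omega_i-2\Omega$. With $|\!\uparrow\rangle$ and $|\!\downarrow\rangle$ the ground state and the magnon state of the single-site problem, define the full local magnon vertex $\Lambda$ by
\begin{equation}
-i\langle\downarrow\!|Tc_\uparrow(s)c^\dagger_\downarrow(s')|\!\uparrow\rangle
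=\int\frac{d\nu}{2\pi}\,e^{-i\nu s+i(\nu+\Omega)s'}G_+(\nu)\Lambda(\nu)G_-(\nu+\Omega).
\end{equation}
Our first result is
\begin{align}
M_B&=2t^2\,[\Pi(\omega_i)-\Pi(0)],\nonumber\\
\Pi(\omega)&=\int\frac{d\nu}{2\pi i}\,\Lambda(\nu)\Lambda(\nu+\omega-\Omega)\,
K(\nu+\omega,\nu)\,K(\nu+\Omega,\nu+\omega-\Omega),\label{main}\\
K(\nu',\nu)&=\left\langle\frac{\zeta_+(\nu')\zeta_-(\nu)+\epsilon^2}{D(\nu')D(\nu)}\right\rangle .\nonumber
\end{align}

To derive it, treat the hopping along $x$ as a perturbation. The crystal separates into layers, with $i$ at the origin of layer 1 and $j$ at the origin of layer 2. By the counting rule only second order is needed. An up electron passes from layer 1 to layer 2 at transverse position $r$, and a down electron passes back at $r'$. The $S$-matrix element is
\begin{equation}
-t^2\sum_{rr'}\int ds\,ds'\,e^{iA(s)-iA(s')}F^{(1)}_{rr'}(s,s')F^{(2)}_{r'r}(s',s).
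\label{S}
\end{equation}
Here $F^{(1)}_{rr'}$ is the matrix element of $-iTc_{r\uparrow}c^\dagger_{r'\downarrow}$ between the ground state of layer 1 and the state with a magnon at its origin. $F^{(2)}$ is the same quantity for layer 2, with spins reversed.

Take any transverse plane that cuts a leading diagram. Exactly two fermion lines cross it. The side away from the origin cannot contain both $r$ and $r'$, since each layer would then need two lines to carry spin to its magnon. If that side contains neither, it is part of a one-particle propagator. If it contains one of them, charge conservation puts one line in each layer, and it is part of the external legs of $F^{(1)}$ and $F^{(2)}$. The amputated vertex is therefore local:
\[
F_{rr'}(\nu)=G_{r0}(\nu)\Lambda(\nu)G_{0r'}(\nu+\Omega).
\]
In momentum space the layer propagator is $\zeta_\mp/D$ within a sublattice and $\epsilon/D$ between sublattices. By Parseval's identity the sums over $r$ and $r'$ give the two factors $K$.

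Finally, set $A=A_ie^{-i\omega_is}+A_fe^{i\omega_fs}$. The coefficient of $A_iA_f$ in the phase factor of (\ref{S}) is $-(e^{-i\omega_is}-e^{-i\omega_is'})(e^{i\omega_fs}-e^{i\omega_fs'})$. After removal of the factor $-2\pi i\,\delta(\omega_i-\omega_f-2\Omega)$, its four terms give
\[
M_\parallel=t^2[\Pi(\omega_i)+\Pi(-\omega_f)-\Pi(2\Omega)-\Pi(0)].
\]
Exchanging $\nu$ with $\nu+\omega-\Omega$ shows that $\Pi(\omega)=\Pi(2\Omega-\omega)$, and Eq.~(\ref{main}) follows.

The SDW theory corresponds to $\zeta_\pm=\nu\pm\Delta$ and $\Lambda=-2\Delta$. For $\omega_i\approx2\Delta\gg t_*$, the $\epsilon^2$ term in the numerator of the second $K$ gives, by residues,
\begin{equation}
M_B^{\rm SDW}=4t^2\left\langle\!\!\left\langle
\frac{\epsilon'^2}{(\omega_i-2E)(\omega_i-\Omega-E-E')(\omega_f-2E')}\right\rangle\!\!\right\rangle ,
\label{sdw}
\end{equation}
with $E=\sqrt{\epsilon^2+\Delta^2}$ and $E'=\sqrt{\epsilon'^2+\Delta^2}$. This is the triple-resonance diagram of Ref.~\cite{CF} at large $z$. In that limit the magnon coherence factors are $1$ and $0$, and $\epsilon_k$ and $\epsilon_{k-q}$ are independent.

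We now turn to strong coupling, where the summation can be done explicitly in both geometries. The intermediate state contains one hole and one doublon. They hop with amplitude $t$, and the singly occupied sites interact through $J({\bf S}_k\cdot{\bf S}_l-\frac14)$. We omit three-site terms and treat $t_*$ and $\Omega=zJ/2$ as independent. The vertex is the resonant second-order matrix element of the current. The detuning from a static pair is $\xi=\omega_i-U-2\Omega+i\Gamma$.

A moving carrier leaves behind a string of misaligned spins, which we call defects~\cite{BNK}. Introduce the string Hamiltonian~\cite{SV}
\begin{equation}
h=t_*(L+L^\dagger)+\Omega\,\hat n,\qquad L=\sum_{n\ge0}|n\rangle\langle n+1|,
\end{equation}
where $n$ is the string length. For two carriers put ${\cal G}(\xi)=(\xi-h_1-h_2)^{-1}$ and ${\cal G}_{mn}=\langle m,n|{\cal G}(\xi)|0,0\rangle$. Our second result is that, for every $t_*/\Omega$,
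\begin{align}
M_B&=2t^2\,({\cal G}_{11}-{\cal G}_{00}),\label{MB}\\
M_A&=2t^2\Big({\cal G}_{11}+\langle0,0|{\cal G}(\xi-2\Omega)
\big[t_*L_1^3+\Omega(\hat n_1+\hat n_2+1)\big]{\cal G}(\xi)|0,0\rangle\Big).\label{MA}
\end{align}

For the proof, split the exchange into three parts. The first is an energy $\Omega$ for each defect and each carrier, which we keep in the denominators. The second is a nearest-neighbor attraction, $-J$ between two defects and $-J/2$ when a carrier is involved. The third is the transverse vertex $J/2$, which reverses two antiparallel neighbors. Each attraction or transverse vertex costs $1/z$, as much as two hops. We list all diagrams of order $1/z$ in three steps.

(i) {\it Structure of the paths.\/} Join the creation bond, the path of the hole, the annihilation bond and the reversed path of the doublon into one closed walk. Each of its axes occurs twice. Two points of the walk therefore coincide if and only if the steps between them are paired among themselves. If two such intervals overlap, the steps in the overlap are also paired among themselves, and all four end points coincide. So coincidences never cross, and the walk is a tree of simple loops joined at single sites.

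The two photon steps share an axis. They lie on one loop, which we call the root, and the two carriers stay in different layers. Every other loop is traversed by a single carrier. A loop of length 2 is a retraced step.

Each loop of length $\ell$, the root included, moves $\ell-2$ spins to the opposite sublattice and so leaves $\ell-2$ defects. Different loops move different spins. Annihilation leaves a singlet, which adds either zero or two defects. The number of hops is even and the two photon phases cancel, so the sign of a history is the parity of the permutation of the electrons.

A retraced step, summed over directions, has weight $zt^2=t_*^2$. A step that remains in the string has weight $t_*/\sqrt z$. The histories that lead to two given strings of lengths $m$ and $n$ therefore sum to $z^{-(m+n)/2}{\cal G}_{mn}$. The same factor $z^{-(m+n)/2}$ accompanies their retraction.

(ii) {\it Diagrams without exchange vertices.\/} Exactly two defects must remain, on $i$ and $j$. By (i) there are three ways to arrange this.

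In the first, all loops have length 2 and the annihilation flips the bond $ij$. Two electrons are transposed. The pair has two orientations, so the contribution to $M_\parallel$ is $-2t^2{\cal G}_{00}$.

In the second, the root has length 4. The pair is created on $ij$, each carrier moves one step in the same direction, and they recombine on the opposite side $i'j'$ of a plaquette. With the hole created on $i$, the electrons move as $i\to j$, $j\to i'$, $i'\to i$, which is an even permutation. The $z$ directions cancel the factor $1/z$ of the two strings. The contribution to $M_\parallel$ is $+2t^2{\cal G}_{11}$. Its lowest-order term is $4t^2t_*^2/[\xi(\xi-\Omega)(\xi-2\Omega)]$, so it is the resummed triple-resonance diagram.

In the third, one other loop has length 4. A carrier circles a plaquette $v_0v_1v_2v_3$ and leaves defects on $v_1$ and $v_2$ (compare Ref.~\cite{Trugman}). Three electrons are permuted cyclically, so the sign is positive. The closing hop shortens the string from $n+3$ to $n$ and leaves the energy $2\Omega$ behind. Define
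\[
X=t_*\langle0,0|{\cal G}(\xi-2\Omega)L_1^3\,{\cal G}(\xi)|0,0\rangle .
\]
There are two carriers, two ways to identify $v_1v_2$ with $ij$, $z$ choices of $v_0$, $z^n$ strings leading to $v_0$, and $z$ creation bonds. Each choice has weight $t^2\cdot t\cdot z^{-(2n+3)/2}$ times the string propagators. The total is $4t^2X$. The photon axis is not $x$, so this term belongs to $(d-1)M_\perp$.

(iii) {\it Diagrams with exchange vertices.\/} At leading order an exchange vertex is the only user of its axis. A lone transverse vertex carries spin across a plane, which must then separate $i$ from $j$. So there is at most one such vertex, and it is directed along $x$. The walk then lies in a single layer, say that of $i$. The vertex leaves a defect in the other layer, so it sits on the bond $ij$ itself. A lone attraction vertex must join two pieces that are otherwise disconnected. It can therefore only join this flipped bond to the walk. The photon axis is not $x$, so all these terms belong to $(d-1)M_\perp$. This proves Eq.~(\ref{MB}).

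The bond $ij$ may now be treated as a two-level system, with states $|0\rangle$ (aligned) and $|1\rangle$ (flipped). Its eigenstates are $|0\rangle-\kappa|1\rangle$ and $|1\rangle+\kappa|0\rangle$, where $\kappa=(J/2)/(2\Omega)=1/(2z)$. The walk must take the first into the second.

The transverse vertex acts only while the spin on $i$ is aligned, and $i$ must be the only defect left in its layer. By (i), either all loops have length 2, or one has length 4 and the vertex has reversed in advance one of the two spins that this loop misplaces. In the latter case the remaining defect lies on $i$ only if the loop is not the root and $i=v_2$. This leaves four cases. In each we add the equal term with $i$ and $j$ interchanged.

First, $i$ may lie on the creation bond. Creation requires $|0\rangle$, annihilation restores $|0\rangle$, and the overlap with the final state is $\kappa$. There are $z$ bonds at $i$, so the contribution is $2\cdot\kappa\cdot z\cdot2t^2{\cal G}_{00}=2t^2{\cal G}_{00}$.

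Second, the spin on $i$ may be displaced by a retraced step. While it is on the other sublattice, $|0\rangle$ and $|1\rangle$ each contain one defect. They are then degenerate and uncoupled, so the superposition returns unchanged. The contribution is zero.

Third, $i$ may be the corner $v_2$ of a circled plaquette. The component $-\kappa|1\rangle$ then produces the required final state. By the same degeneracy, the denominators are those of $X$. There are $z^2$ oriented plaquettes at $i$, in place of the $z$ choices of $v_0$ in (ii). The contribution is $-\kappa z\cdot4t^2X=-2t^2X$.

Fourth, a fully retraced walk may visit one of the $2z$ neighbors $k$ of the bond and shift the level $|1\rangle$. The matrix element between the two eigenstates is $\kappa J$ for a defect on $k$ and $\kappa J/2$ for a carrier. By translation invariance, the walks through a given $k$, with carriers counted as one half, sum to $zt^2Y$, where
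\[
Y=\langle0,0|{\cal G}(\xi-2\Omega)(\hat n_1+\hat n_2+1){\cal G}(\xi)|0,0\rangle .
\]
The contribution is $2z\cdot\kappa J\cdot zt^2Y=2t^2\Omega Y$.

Collecting terms gives $(d-1)M_\perp=2t^2({\cal G}_{00}+X+\Omega Y)$. With Eq.~(\ref{geom}) this proves Eq.~(\ref{MA}).

Equation~(\ref{main}) gives an independent check of Eq.~(\ref{MB}), including the relative sign. At strong coupling $\epsilon^2$ can be dropped from $D$, and
\begin{align*}
K(\nu',\nu)&=G_-(\nu')G_+(\nu)\,[1+t_*^2G_+(\nu')G_-(\nu)],\\
G_+(\nu)\Lambda(\nu)G_-(\nu+\Omega)&=G_+(\nu)-G_-(\nu+\Omega).
\end{align*}
In their respective Hubbard bands $G_+=-g(y)$ and $G_-=g(y')$, where $g(y)=\langle0|(y-h)^{-1}|0\rangle$ and $y,y'$ are the carrier energies. The square bracket equals $1$ at the absorption vertex and $1-t_*^2g(y-\Omega)g(y'-\Omega)$ at the emission vertex. Since $\langle1|(y-h)^{-1}|0\rangle=t_*g(y)g(y-\Omega)$, the frequency integral gives $\Pi={\cal G}_{11}-{\cal G}_{00}$.

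We next work out the consequences. Let $E_m$ and $\psi_m$ be the levels and eigenfunctions of $h$, and let $Z_m=\psi_m(0)^2$. The eigenvalue equation at $n=0$ reads $t_*\psi_m(1)=E_m\psi_m(0)$, and so
\begin{equation}
M_B=2t^2\sum_{m,n}\frac{Z_mZ_n}{\xi-E_m-E_n}\left(\frac{E_mE_n}{t_*^2}-1\right).
\label{poles}
\end{equation}
The optical absorption is proportional to $-{\rm Im}\,{\cal G}_{00}$, and ${\cal G}_{00}$ is the same sum without the last factor. Every pole of $M_B$ is thus an incoming resonance. The outgoing denominator $\xi-2\Omega$ of lowest order does not survive the summation, because the carriers remain bound to the magnons they have emitted.

At the absorption edge the last factor in (\ref{poles}) is $f=E_0^2/t_*^2-1$. Since $dE_0/d\Omega=\langle\hat n\rangle>0$, the level $E_0$ rises from $-2t_*$ to $0$ as $\Omega$ grows, and $f$ falls monotonically from $3$ to $-1$. {\it The gap-edge resonance therefore vanishes at exactly one value of\/} $\Omega/t_*$, although the edge remains optically allowed.

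To locate this value we use the known Bessel solution of the string problem~\cite{SR}. If $2t_*/\Omega$ is the first zero of ${\cal J}_p$, then $\psi_0(n)\propto(-1)^n{\cal J}_{n+p+1}(2t_*/\Omega)$ and $E_0=-(p+1)\Omega$. The tabulated zeros for $p=2,\,1,\,\frac12$ give $f=0.36,\,0.09,\,-0.09$ at $\Omega/t_*=0.39,\,0.52,\,0.64$. The extinction lies between the last two values.

Now let $U/t_*\to\infty$ at fixed $\xi/t_*$ with $\Gamma>0$. All terms of order $J$ drop out of the intermediate state, including the three-site terms omitted above. Only $\kappa$ remains, since it does not depend on $J$. The formulas that follow therefore hold for the Hubbard model itself.

Set $t_*=1$ for the moment. At $\Omega=0$ we have $g+1/g=y$ and
\[
\langle n|(y-h)^{-1}|0\rangle=g^{n+1},\qquad
\langle n|e^{-ih\tau}|0\rangle=(-i)^n(n+1)\frac{{\cal J}_{n+1}(2\tau)}{\tau}.
\]
The factor of the circling carrier in $X$ is $\sum_ng^{2n+5}=-\frac14\partial_yg^4$. Its counterpart in the time domain is ${\cal J}_4(2\tau)$. In the time domain the factors of the two carriers multiply. Restoring $t_*$, we find
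\begin{align}
M_B&=\frac{4it^2}{t_*}\int_0^\infty ds\,e^{i\xi s/2t_*}\,
\frac{{\cal J}_1^2(s)+4{\cal J}_2^2(s)}{s^2},\label{closedB}\\
M_A&=\frac{4it^2}{t_*}\int_0^\infty ds\,e^{i\xi s/2t_*}
\left[\frac{4{\cal J}_2^2(s)}{s^2}-\frac{{\cal J}_1(s){\cal J}_4(s)}{2s}\right].\label{closedA}
\end{align}

These are the complete excitation profiles at strong coupling. Both integrals converge absolutely, so they stay finite as $\Gamma\to0$. The Bessel kernel in (\ref{closedB}) is positive. For any damping, $|M_B|$ therefore attains its maximum at $\omega_i=U$ and nowhere else. This is the center of the absorption band $|\omega_i-U|<4t_*$. The Weber-Schafheitlin integrals~\cite{Watson}
\[
\int_0^\infty\frac{{\cal J}_p^2}{s^2}\,ds=\frac{4}{\pi(4p^2-1)},\qquad
\int_0^\infty\frac{{\cal J}_1{\cal J}_4}{s}\,ds=-\frac{2}{15\pi}
\]
give at $\xi=0$
\begin{equation}
M_B=\frac{48i}{5\pi}\frac{t^2}{t_*},\qquad \frac{M_A}{M_B}=\frac{17}{36}.
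\label{peak}
\end{equation}

For $|\xi|>4t_*$ we can expand the Bessel functions and integrate term by term. With $C_m$ the Catalan numbers,
\begin{equation}
M_B=6t^2\sum_{m\ge0}\frac{m-1}{m+3}\,C_mC_{m+1}\frac{t_*^{2m}}{\xi^{2m+1}}
=\frac{3t^2\xi}{t_*^2}\,(2\Phi_3-\Phi_2-1),
\end{equation}
where $\Phi_c={}_2F_1(-\frac12,\frac12;c;16t_*^2/\xi^2)$. This gives every term of the expansion of Ref.~\cite{SS} at large $z$, and continues it into the band. At the band edges $\Phi_2=8/(3\pi)$ and $\Phi_3=128/(45\pi)$, so that $|M_B|=12[1-136/(45\pi)]\,t^2/t_*$. The intensity at the center is 45 times larger.

Both earlier approximations fail in this limit. For $\Omega\ll\Gamma\ll t_*$ the lowest-order diagram (\ref{sdw}) gives a peak of height $4t^2t_*^2/\Gamma^3$ and width $\Gamma$. The exact peak has height about $3t^2/t_*$ and a width of order $t_*$. The retraceable path approximation~\cite{HLB} keeps ${\cal G}_{00}$ alone. It is exact for one hole at $z=\infty$~\cite{SV}, but not for the Raman vertex: it underestimates the peak intensity by the factor $(9/5)^2$ and gives no $A_{1g}$ signal.

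We return to the three observations. The comparison can only be qualitative, because $z=4$ is not large.
(a) {\it Selection rules\/}: the Loudon-Fleury term ${\cal G}_{00}$ cancels in Eq.~(\ref{MA}), but the plaquette terms are of the same order and remain. The intensity ratio at the maximum is $(17/36)^2=0.22$, with no adjustable parameter. The measured ratio quoted in Ref.~\cite{CF} is about one half.
(b) {\it Outgoing resonance\/}: Eq.~(\ref{poles}) has none. Equation~(\ref{MA}) does contain ${\cal G}(\xi-2\Omega)$, so outgoing resonances should be sought in the $A_{1g}$ geometry.
(c) {\it Gap edge\/}: for $z=4$ we have $\Omega/t_*=J/t$. At $J/t=0.39$, interference between the two terms of (\ref{MB}) reduces the intensity of the edge resonance by $f^2=0.13$. This provides an analytic mechanism for the weak edge resonance seen in experiment and in cluster calculations~\cite{Tohyama}. For $U\to\infty$ the maximum lies far above the edge, but at the center of the absorption band and not at its top.

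In conclusion, we have obtained the resonant two-magnon vertex of a Mott antiferromagnet to all orders in the fermion-magnon coupling, at large coordination number. The process identified by Chubukov and Frenkel survives at leading order. Once resummed, it is as large as the dressed Loudon-Fleury process, and the interference of the two determines the $B_{1g}$ profile.

Our solution does not include $1/z$ corrections. It therefore does not describe the shape of the two-magnon line. Nor does it decide whether a weak remnant of the triple-resonance singularity persists on the square lattice, since that kinematic singularity is averaged out at large $z$ already in Eq.~(\ref{sdw}). At moderate $J/t$ the three-site terms will shift the extinction point. They are contained in Eq.~(\ref{main}), whose evaluation there requires a numerical solution of the single-site problem.

\begin{thebibliography}{99}
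\bibitem{LF} P. A. Fleury and R. Loudon, Phys. Rev. {\bf 166}, 514 (1968).
\bibitem{SS} B. S. Shastry and B. I. Shraiman, Phys. Rev. Lett. {\bf 65}, 1068 (1990); W.-H. Ko, Z.-X. Liu, T.-K. Ng, and P. A. Lee, Phys. Rev. B {\bf 81}, 024414 (2010).
\bibitem{CF} A. V. Chubukov and D. M. Frenkel, Phys. Rev. Lett. {\bf 74}, 3057 (1995), cond-mat/9409114; Phys. Rev. B {\bf 52}, 9760 (1995).
\bibitem{SKM} F. Sch\"onfeld, A. P. Kampf, and E. M\"uller-Hartmann, Z. Phys. B {\bf 102}, 25 (1997).
\bibitem{MC} D. K. Morr and A. V. Chubukov, Phys. Rev. B {\bf 56}, 9134 (1997).
\bibitem{Tohyama} T. Tohyama, H. Onodera, K. Tsutsui, and S. Maekawa, Phys. Rev. Lett. {\bf 89}, 257405 (2002).
\bibitem{BR} W. F. Brinkman and T. M. Rice, Phys. Rev. B {\bf 2}, 1324 (1970).
\bibitem{HLB} J. Liu, K. Hejazi, and L. Balents, Phys. Rev. Lett. {\bf 121}, 107201 (2018); K. Hejazi, J. Liu, and L. Balents, Phys. Rev. B {\bf 99}, 205111 (2019).
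\bibitem{Mentink} J. H. Mentink, K. Balzer, and M. Eckstein, Nat. Commun. {\bf 6}, 6708 (2015).
\bibitem{DMFT} W. Metzner and D. Vollhardt, Phys. Rev. Lett. {\bf 62}, 324 (1989); A. Georges, G. Kotliar, W. Krauth, and M. J. Rozenberg, Rev. Mod. Phys. {\bf 68}, 13 (1996).
\bibitem{SV} W. Metzner, P. Schmit, and D. Vollhardt, Phys. Rev. B {\bf 45}, 2237 (1992); R. Strack and D. Vollhardt, Phys. Rev. B {\bf 46}, 13852 (1992).
\bibitem{Taranto} G. Sangiovanni {\it et al.}, Phys. Rev. B {\bf 73}, 205121 (2006); C. Taranto {\it et al.}, Phys. Rev. B {\bf 85}, 085124 (2012).
\bibitem{Shvaika} A. M. Shvaika, O. Vorobyov, J. K. Freericks, and T. P. Devereaux, Phys. Rev. B {\bf 71}, 045120 (2005).
\bibitem{Blumberg} G. Blumberg {\it et al.}, Phys. Rev. B {\bf 53}, R11930 (1996).
\bibitem{BNK} L. N. Bulaevskii, E. L. Nagaev, and D. I. Khomskii, Sov. Phys. JETP {\bf 27}, 836 (1968).
\bibitem{Trugman} S. A. Trugman, Phys. Rev. B {\bf 37}, 1597 (1988).
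\bibitem{SR} O. A. Starykh and G. F. Reiter, Phys. Rev. B {\bf 53}, 2517 (1996).
\bibitem{Watson} G. N. Watson, {\it A Treatise on the Theory of Bessel Functions\/}, 2nd ed. (Cambridge University Press, 1944), Sec.~13.41.
\end{thebibliography}
\end{document}
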